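\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}

\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Generalized alternating knots and their projection surfaces]{Generalized alternating knots that lie on their projection surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozawa showed that a knot with a reduced, prime, alternating diagram on a closed surface $F$ in the 3-sphere is non-trivial, and conjectured that it cannot be isotoped into $F$.
We show that this conjecture is true in genus at most one and false in every higher genus, where there are counterexamples of tunnel number one.
We also show that if every essential loop on $F$ meets the diagram at least $e$ times, then the tunnel number is at least $e/4-1$.
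Hence the conjecture holds for a Heegaard surface of genus $g$ when $e>4g+4$, and this bound is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that a knot is woven alternately over and under along a surface.
Can it be combed out so that it lies on the surface with no crossing at all?

For the 2-sphere the answer is no, because alternating knots are non-trivial (see \cite{MT} for a geometric proof).
Hayashi (\cite{Ha}) and Ozawa (\cite{O1}) extended the non-triviality to alternating diagrams on surfaces of positive genus.
Ozawa proved moreover that such a knot is not parallel to any closed surface outside a neighborhood of the projection surface.
He conjectured that the answer is no for every surface, and observed this for the unknotted torus.
Later, Howie (\cite{Ho}), Howie and Purcell (\cite{HP}), and Purcell and Tsvietkova (\cite{PT}) weakened the hypotheses on the diagram, and studied primeness, hyperbolicity and essential surfaces.
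As far as we know, the conjecture has remained open.

In this article, we determine the genera for which the conjecture holds.
We also complement the non-triviality theorem with a linear lower bound for the tunnel number, which gives a corrected form of the conjecture.

\section{Result}

Let $F$ be a closed connected surface in $S^3$, let $K$ be a knot in $F\times[-1,1]$, and let $\pi(K)$ be its diagram on $F$.
The crossings cut $\pi(K)$ into {\em edges}, and the components of $F-\pi(K)$ are the {\em regions}.
We use the terminology of \cite{O1}.
The diagram is {\em reduced} if no disk region meets only one crossing.
It is {\em prime} if it has a crossing, and every loop on $F$ that misses the crossings and meets $\pi(K)$ transversely in two points bounds a disk in $F$ whose intersection with $\pi(K)$ is an embedded arc.
We call a reduced, prime, alternating diagram {\em generalized alternating}.
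A knot is {\em trivial for} a closed connected surface $S$ if it is ambient isotopic to a knot in $S$.
It is {\em parallel to} a surface $S$ disjoint from it if it cobounds, with a loop in $S$, an embedded annulus whose interior misses $S$.
We write $E(K)$ for the exterior of $K$ and $t(K)$ for its tunnel number.

\begin{conjecture}[{\cite[Conjecture 5.1]{O1}}]\label{conjecture}
A knot with a generalized alternating diagram on $F$ is not trivial for $F$.
\end{conjecture}

The first theorem adds the knotted tori to the known cases.
It is a short deduction from \cite{O1} and \cite{HP}.

\begin{theorem}\label{torus}
Conjecture \ref{conjecture} holds for every sphere and every torus in $S^3$.
\end{theorem}

The second theorem shows that the conjecture fails in all other genera.

\begin{theorem}\label{tunnel one}
Let $F$ be a Heegaard surface of $S^3$ of genus $g\ge1$.
Then some knot of tunnel number one has a generalized alternating diagram on $F$.
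If $g\ge2$, then this knot is trivial for $F$.
\end{theorem}

The diagram is explicit, and has $4g+6$ or $4g+7$ crossings.
The two theorems together give the following.

\begin{corollary}\label{dichotomy}
Conjecture \ref{conjecture} holds for all closed surfaces of genus $g$ in $S^3$ if and only if $g\le1$.
\end{corollary}

Suppose that $F$ has positive genus.
The {\em edge-representativity} $e(\pi(K))$ is the least number of points in which an essential loop on $F$, transverse to the edges and missing the crossings, meets $\pi(K)$ (\cite{HP}).
It does not depend on the embedding of $F$ in $S^3$.
For a generalized alternating diagram it is even and at least $4$.

\begin{theorem}\label{bound}
Let $F$ be any closed surface of positive genus in $S^3$, and let $K$ be a knot with a generalized alternating diagram $\pi(K)$ on $F$.
Then
\[
t(K)\ge \frac{e(\pi(K))}{4}-1.
\]
\end{theorem}

For a closed surface $S$ that divides $S^3$ into $M_1$ and $M_2$, put $\delta(S)=g(M_1)+g(M_2)-g(S)$, where $g(M_i)$ is the Heegaard genus of $M_i$ (\cite{O3}).
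For a Heegaard surface, $\delta(S)$ is the genus of $S$.
If $K$ is trivial for $S$, then $t(K)\le\delta(S)$.
This is due to Morimoto (\cite{Mo}) for Heegaard surfaces and to Ozawa (\cite[Proposition 3.1]{O3}) in general.
So Theorem \ref{bound} has the following consequence, in which $S$ is allowed to meet $F$ or to be equal to it.

\begin{corollary}\label{corrected}
In the situation of Theorem \ref{bound}, $K$ is not trivial for any closed surface $S$ with $e(\pi(K))>4\delta(S)+4$.
In particular, Conjecture \ref{conjecture} holds whenever $e(\pi(K))>4\delta(F)+4$.
For a Heegaard surface of genus $g$, it holds whenever $e(\pi(K))>4g+4$.
\end{corollary}

The last theorem shows that Theorem \ref{bound} and Corollary \ref{corrected} are optimal up to a constant factor.

\begin{theorem}\label{sharp}
Let $F$ be a Heegaard surface of $S^3$ of genus $g\ge4$.
Then there is a knot $K$ with a generalized alternating diagram on $F$ such that
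\[
t(K)<2\lfloor g/2\rfloor\le e(\pi(K)).
\]
This knot is trivial for $F$.
\end{theorem}

The proof of Theorem \ref{bound} draws on three earlier ideas.
Sweepouts have been compared with representativity, for graphs embedded in a surface without crossings, in \cite{O2} and \cite{LM}.
Our count of corners is the combinatorial area of \cite{HP}, a tool that Lackenby (\cite{L}) applied to Heegaard surfaces of classical alternating knots.
Our tiled surfaces are diagrams over the Dehn presentation, in the sense of small cancellation theory (compare \cite{We}).

\section{Preliminary}

We first state two known results.

\begin{lemma}[{\cite[Theorem 2.2, Corollary 2.3, Lemma 3.3]{O1}}]\label{ozawa}
Let $K$ have a generalized alternating diagram on $F$.
\begin{enumerate}
\item The regions are open disks and admit a checkerboard coloring.
\item One of the checkerboard surfaces, $N$, is non-orientable. The boundary of a regular neighborhood of $N$ meets $E(K)$ in a connected, incompressible and $\partial$-incompressible surface with two boundary components.
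\item $K$ is non-trivial, and is not parallel to any closed surface disjoint from $F\times[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Corollary 3.16]{HP}}]\label{howie purcell}
Let $V$ be a solid torus, $F$ a boundary-parallel torus in its interior, and $K\subset V$ a knot with a generalized alternating diagram on $F$.
Then $\partial V$ is incompressible in $V-K$.
\end{lemma}

The cited corollary says that the exterior of a weakly generalized alternating link in a compact, orientable, irreducible 3-manifold $Y$ is irreducible and $\partial$-irreducible, provided that $\partial Y$ is incompressible in the complement of the projection surface.
Generalized alternating diagrams are weakly generalized alternating, and Lemma \ref{howie purcell} is the case $Y=V$.

\begin{lemma}\label{heegaard}
If $t(K)<g$, then $K$ is trivial for every Heegaard surface of $S^3$ of genus $g$.
\end{lemma}

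\begin{proof} (of Lemma \ref{heegaard})
The boundary of a neighborhood of the union of $K$ and $t(K)$ unknotting tunnels is a Heegaard surface of genus $t(K)+1$, and it contains a longitude of $K$.
Stabilize it away from this longitude until the genus is $g$.
Any two Heegaard surfaces of $S^3$ of genus $g$ are isotopic (\cite{W}).
\end{proof}

\begin{lemma}\label{delete}
Let $\Lambda$ be a graph in $S^3$ whose exterior is a handlebody, and let $a$ be an edge of $\Lambda$.
If there is an embedded disk $D$ with $D\cap\Lambda=\partial D\supset a$, then the exterior of $\Lambda-\operatorname{int}a$ is a handlebody.
\end{lemma}

\begin{proof} (of Lemma \ref{delete})
The new exterior is obtained from the old one by attaching a 2-handle along a meridian of $a$.
This meridian meets the boundary of the disk $D\cap E(\Lambda)$ once, so the 2-handle cancels a 1-handle.
\end{proof}

For a diagram whose regions are disks, let $\Gamma\subset F$ be the {\em dual graph}.
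It has a vertex in each region, an edge across each edge of the diagram, and a quadrilateral face around each crossing.

Let $G$ be a graph in an oriented surface $F$ whose faces are disks.
If an edge $y$ follows an edge $x$ counterclockwise around a vertex, we call $(x,y)$ a {\em corner} at that vertex.
The {\em medial diagram} of $G$ has a crossing at the midpoint of each edge of $G$, and an edge for each corner $(x,y)$, which runs from the crossing $x$ to the crossing $y$.
We let this edge be over at $x$ and under at $y$.
The result is an alternating link diagram.
Its white regions are the vertices of $G$, and its black regions are the faces of $G$.

\begin{lemma}\label{dual}
\begin{enumerate}
\item For a generalized alternating diagram, $\Gamma$ is bipartite and has no multiple edges, and the four regions at each crossing are distinct.
\item If each face of $G$ is bounded by a simple cycle of length at least two, then the medial diagram of $G$ is generalized alternating.
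\end{enumerate}
\end{lemma}

\begin{proof} (of Lemma \ref{dual})
(1) The checkerboard coloring makes $\Gamma$ bipartite.
Two different edges between the same two regions would give a loop that violates primeness.
Suppose that two opposite regions at a crossing coincide.
Then the two ends of edges that bound a third region at this crossing belong to the same edge.
So the third region meets only this crossing, and the diagram is not reduced.

(2) Every vertex and every face of $G$ meets at least two edges, so the diagram is reduced.
A vertex and a face of $G$ share at most one corner.
Hence a loop that meets the diagram twice crosses the same edge twice.
Each of its two arcs cuts off a disk from a region, together with the segment of this edge between the two points.
The union of these two disks is the disk required for primeness.
\end{proof}

In the rest of this section, we fix a generalized alternating diagram $\pi(K)$.
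The two checkerboard surfaces $B,W\subset E(K)$ intersect in the vertical {\em crossing arcs}.
These arcs cut $B\cup W$ into disks, which we identify with the regions.
The union $B\cup W$ divides $E(K)$ into an upper part and a lower part, to which we give the signs $+$ and $-$.

Around the crossing arc of a crossing $x$ there are four regions and four quadrants.
Each quadrant lies between two regions that are separated by an edge of $\pi(K)$ at $x$, and we label it with the dual edge of $\Gamma$.
The quadrant has sign $+$ if that edge of $\pi(K)$ is under at $x$, and sign $-$ otherwise.
Since the diagram is alternating, each edge of $\Gamma$ labels exactly one quadrant of each sign.

A {\em tile} for $x$ is an oriented copy of a small square transverse to the crossing arc of $x$, with one corner in each quadrant.
Its sides are labeled by the four regions, and its corners carry the signs and the labels of the quadrants.
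There are two orientations, and we call the two resulting tiles {\em mirror} to each other.
A side is of one of two {\em kinds}, according as the boundary orientation runs from $-$ to $+$ or from $+$ to $-$.

A {\em tiled surface} $Q$ is obtained from finitely many tiles by gluing all their sides in pairs.
Glued sides must have the same label and opposite kinds, and the signs of their ends must match.
Thus $Q$ is a closed oriented surface, possibly disconnected or empty.
Its {\em genus} is the sum of the genera of its components.
Each vertex $v$ of $Q$ has a sign.
The labels around $v$, read in the positive direction, form a closed walk $\omega(v)$ in $\Gamma$ of length $\deg v$, which is even.
We use two moves on tiled surfaces.

\begin{description}
\item[Switch] Take two glued pairs $a|b$ and $c|d$ with the same label, where $a$ and $c$ are of the same kind, and replace them with $a|d$ and $c|b$.
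If the $+$ ends of the two edges are different vertices, then these are spliced into one vertex.
Otherwise, their common vertex is cut into two.
The same holds at the $-$ ends.

\item[Cancellation] Let $v$ be a vertex of degree two.
Since $\Gamma$ has no multiple edges, the two corners at $v$ carry the same label.
So they belong to mirror tiles $s$ and $s'$, which are glued along two adjacent sides.
Delete $s$ and $s'$.
For each of their four labels, if the sides of $s$ and $s'$ with that label were not glued to each other, glue their two partners together.
\end{description}

A cancellation changes the vertices as follows.
The vertex $v$ disappears.
Each of its two neighbors $p_1,p_2$ loses two consecutive corners, which form a backtrack in its walk; if $p_1=p_2$, this vertex loses four corners.
The corners of $s$ and $s'$ opposite to $v$ are deleted.
They lie at vertices $q$ and $q'$ of the same sign as $v$, and carry the same edge of $\Gamma$ in opposite directions.
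If $q\ne q'$, then $q$ and $q'$ are spliced into a vertex of degree $\deg q+\deg q'-2$.
If $q=q'$, then $q$ is cut into two vertices of total degree $\deg q-2$.
A vertex that is left with no corners disappears.

The curves dual to the tiling form a bigon around $v$, and the cancellation corresponds to removing this bigon by an isotopy in $Q$.
So the new surface is obtained from a subsurface of $Q$ by capping off with disks.
In particular, a cancellation does not increase the genus.
We say that $Q$ is {\em taut} if it has no vertex of degree two.

\begin{lemma}\label{confluence}
\begin{enumerate}
\item All sequences of cancellations from $Q$ to a taut tiled surface end at the same tiled surface, which we denote by $\overline Q$.
\item Suppose that $Q$ and $Q'$ differ by a switch and that neither is taut.
Then one cancellation in each gives two tiled surfaces that coincide or differ by a switch.
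\end{enumerate}
\end{lemma}

\begin{proof} (of Lemma \ref{confluence})
For each label, the gluing is a bijection between the sides of the two kinds.
If we identify the two deleted sides, then a cancellation acts on this bijection as the removal of a point from the cycles of a permutation.
Two such removals commute.
Moreover, we have the following.
\begin{itemize}
\item[$(*)$] If two permutations differ by a transposition, then after the removal of the same point they coincide or differ by a transposition.
\end{itemize}

(1) By induction on the number of tiles, it suffices to compare two first cancellations.
If they delete disjoint pairs of tiles, then they commute.
If they delete the same pair, then they agree.
Otherwise they delete $\{s,s'\}$ and $\{s,s''\}$, where $s$ is glued to $s'$ along two sides and to $s''$ along the other two.
Then the two results become equal when $s''$ is renamed $s'$.

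(2) Choose a cancellation in each of $Q$ and $Q'$.
If one of them takes place at a vertex whose two edges are not involved in the switch, then it can be performed in both surfaces, and $(*)$ applies.

Otherwise, the first uses an old gluing of the switch and the second uses a new one.
These two gluings have a side in common, say with label $f$ and on the tile $s$.
So the cancelled pairs are $\{s,s'\}$ in $Q$ and $\{s,s''\}$ in $Q'$, where $s'\ne s''$ are both mirror to $s$.
The tile $s$ is also glued to $s'$ along a side with a label $f_1$, and to $s''$ along a side with a label $f_2$.
These two sides are adjacent to the side labeled $f$, and the switch does not affect them.
Hence $f_1\ne f_2$.

Perform the two cancellations, and identify the surviving tiles $s''$ and $s'$.
Then the gluings agree for $f$, $f_1$, $f_2$ and all labels that do not occur on $s$.
For the fourth label of $s$, exchanging the names of $s'$ and $s''$ amounts to a switch.
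So $(*)$ applies again.
\end{proof}

\begin{lemma}\label{degree}
Let $Q$ and $Q'$ be tiled surfaces of genus at most $h$ that differ by a switch, and suppose that $Q$ is taut.
Then there is a sequence of cancellations from $Q'$ to $\overline{Q'}$ such that all vertices of $Q$, and of the surfaces in this sequence, have degree at most $8h$.
\end{lemma}

\begin{proof} (of Lemma \ref{degree})
For a tiled surface $P$, put
\[
\Phi(P)=\sum_v\max\{\deg v-4,\,0\}.
\]
It suffices to keep $\Phi\le 8h-4$.
On each component we have $\sum_v(\deg v-4)=-4\chi$.
Hence a non-empty taut surface of genus at most $h$ has no sphere component and satisfies $\Phi\le8h-8$.
This applies to $Q$, and finishes the proof if $Q'$ is taut.

Call $P$ {\em ready} if some vertex of degree two has a neighbor of degree at least six.
Put $\Psi(P)=\Phi(P)-2$ if $P$ is ready, and $\Psi(P)=\Phi(P)$ otherwise.

Suppose that $Q'$ is not taut.
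Then the switch cuts a vertex at one end and produces a vertex of degree two.
Cutting does not increase $\Phi$.
If the switch also cuts at the other end, then $\Phi(Q')\le\Phi(Q)$.
If it splices there, then $\Phi(Q')\le\Phi(Q)+4$.
In this case $Q'$ is ready, because the spliced vertex is a neighbor of the vertex of degree two.
In both cases, $\Psi(Q')\le8h-6$.

Since $\Phi\le\Psi+2$, it remains to show that each non-taut $P$ has a cancellation $P\to P_1$ with $\Psi(P_1)\le\Psi(P)$.
Cancel at a vertex $v$ of degree two, chosen to have a neighbor of degree at least six if $P$ is ready.
Let $\lambda\ge0$ be the decrease of $\Phi$ at $p_1$ and $p_2$.
By the choice of $v$, we have $\Phi(P)-\lambda\le\Psi(P)$.
So we are done if $\Phi$ does not increase at $q$ and $q'$.

If it does increase, then $q\ne q'$, both have degree at least four, and the increase is $2$.
The spliced vertex has degree at least six, and the two new edges join it to $p_1$ and $p_2$.
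If $p_1$ or $p_2$ has degree two in $P_1$, then $P_1$ is ready, and $\Psi(P_1)=\Phi(P)-\lambda\le\Psi(P)$.
Otherwise $\lambda=4$, and $\Psi(P_1)\le\Phi(P)-2\le\Psi(P)$.
\end{proof}

\section{Proof}

\begin{proof} (of Theorem \ref{torus})
For a sphere, this is Lemma \ref{ozawa} (3).
Let $F$ be a torus, and suppose that $K$ is trivial for $F$.
The torus $F$ bounds a solid torus.
Enlarge it to a solid torus $V$ that contains $F\times[-1,1]$ in its interior, and let $J$ be the core of $V$.
Since $K$ is non-trivial, either it has the knot type of $J$, or it is a $(p,q)$-cable of $J$ with winding number $p\ge2$.

Suppose that $J$ is trivial.
This case is noted in \cite{O1}.
Then $K$ is a torus knot, so the surface in Lemma \ref{ozawa} (2) is the cabling annulus (\cite{Ts}), and $N$ is a M\"obius band.
But $N$ deformation retracts to a graph in the torus $F$ whose faces are disks, so its first Betti number is at least two.
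This is a contradiction.

Suppose that $J$ is non-trivial.
Then $T=\partial V$ is incompressible in $E(K)$ by Lemma \ref{howie purcell}.
We can write $E(K)=C\cup_{T'}E'$, where $E'\cong E(J)$, and $C$ is a collar of $\partial E(K)$ or a cable space.
The knot $K$ is parallel to both boundary components of $C$.
We use standard facts on annuli and tori in these manifolds (see \cite{J}).

\begin{claim}\label{parallel}
$T$ is isotopic in $E(K)$ to a boundary component of $C$.
\end{claim}

\begin{proof} (of Claim \ref{parallel})
Minimize $|T\cap T'|$.
If $T\cap T'\ne\emptyset$, then $C$ is a cable space, and $T$ meets both $C$ and $E'$ in essential annuli.
Those in $C$ are vertical, so their slope $q/p$ on $T'$ is neither integral nor meridional.
An essential annulus in a knot exterior has integral or meridional slope.
Hence $T\cap T'=\emptyset$.

Every incompressible torus in $C$ is $\partial$-parallel.
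So if the claim fails, then $T$ lies in $E'$ and is not $\partial$-parallel there.
It bounds a copy of $E(J)$ in $E'$, which gives an embedding of $E'$ into itself.
Iterating this embedding, we obtain infinitely many disjoint, pairwise non-parallel, incompressible tori in $E'$.
This contradicts Haken's finiteness theorem.
\end{proof}

By Claim \ref{parallel}, $K$ is parallel to $T$, which contradicts Lemma \ref{ozawa} (3).
\end{proof}

\begin{proof} (of Theorem \ref{tunnel one})
Put $n=2g+2$, and read indices modulo $n$.
Divide the equator of a 2-sphere in $S^3$ into $n$ segments, and push their interiors alternately to the two sides of the sphere.
This gives a trivial knot in $(g+1)$-bridge position.
In its double branched cover $S^3$, the sphere lifts to a Heegaard surface of genus $g$, which we may take to be $F$.
The segments lift to loops $\gamma_1,\dots,\gamma_n$.
The loop $\gamma_k$ bounds a disk above $F$ if $k$ is odd, and below $F$ if $k$ is even.
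It meets $\gamma_{k+1}$ in one point $f_k$.

The union of these loops is a graph in which $f_{k-1}$ and $f_k$ are joined by two edges $x_k$ and $y_k$.
Its four faces are the lifts of the hemispheres.
We name the edges so that these faces are
\[
x_1x_2\cdots x_n,\qquad y_1y_2\cdots y_n,\qquad y_1x_2y_3x_4\cdots x_n,\qquad x_1y_2x_3y_4\cdots y_n.
\]
We orient $F$ so that the counterclockwise order at each $f_k$ is $x_k,x_{k+1},y_k,y_{k+1}$.
In the last face, we add an edge $z$ from $f_1$ to $f_2$ and an edge $u$ from $f_1$ to $f_3$.
They divide it into a bigon $y_2z$, a triangle $zx_3u$ and a polygon $x_1uy_4\cdots y_n$.
Let $G$ be the resulting graph, and let $L$ be the link given by its medial diagram.
Every face of $G$ is bounded by a simple cycle, so this diagram is generalized alternating by Lemma \ref{dual} (2).

We place $L$ so that the midpoints of the edges of the diagram lie on $F$, the over-passes lie above $F$, and the under-passes lie below $F$.
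In the white regions we draw {\em diagonals} $d_1,\dots,d_n$ and $d_2'$.
Each is an arc on $F$ that joins the midpoints of two edges of the diagram, that is, of two corners of $G$.
They are listed in Table \ref{table}.
The arcs $d_2$ and $d_2'$ meet only in their common endpoint.
The diagonals cut the white regions into pieces, and the last column lists the crossings on each piece.

\begin{table}[htbp]
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
Region & Cyclic order & Diagonal and its ends & Pieces\\ \hline
$f_1$ & $x_1,x_2,y_1,y_2,z,u$ & $d_1$: $(x_1,x_2)$, $(y_1,y_2)$ & $\{x_2,y_1\}$, $\{y_2,z,u,x_1\}$\\ \hline
$f_2$ & $x_2,x_3,z,y_2,y_3$ & $d_2$: $(z,y_2)$, $(y_3,x_2)$ & $\{z\}$, $\{x_2,x_3\}$,\\
 & & $d_2'$: $(x_3,z)$, $(y_3,x_2)$ & $\{y_2,y_3\}$\\ \hline
$f_3$ & $x_3,x_4,y_3,y_4,u$ & $d_3$: $(x_3,x_4)$, $(y_3,y_4)$ & $\{x_4,y_3\}$, $\{y_4,u,x_3\}$\\ \hline
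$f_k$, $k\ge4$ & $x_k,x_{k+1},y_k,y_{k+1}$ & $d_k$: $(x_{k+1},y_k)$, & $\{x_k,x_{k+1}\}$,\\
even & & \phantom{$d_k$:} $(y_{k+1},x_k)$ & $\{y_k,y_{k+1}\}$\\ \hline
$f_k$, $k\ge5$ & $x_k,x_{k+1},y_k,y_{k+1}$ & $d_k$: $(x_k,x_{k+1})$, & $\{x_k,y_{k+1}\}$,\\
odd & & \phantom{$d_k$:} $(y_k,y_{k+1})$ & $\{y_k,x_{k+1}\}$
\end{tabular}
\end{center}
\caption{The white regions and their diagonals}
\label{table}
\end{table}

Let $\Lambda$ be the union of $L$, all crossing arcs and all diagonals.
We give a crossing arc the same name as its crossing.
Contracting the crossing arcs turns $\Lambda$ into a graph on $F$ whose faces are disks.
So the exterior of $\Lambda$ consists of two handlebodies joined by 1-handles, and is a handlebody.

Each black region, and each piece of a white region, gives a disk that meets $\Lambda$ exactly in its boundary.
This boundary runs along $L$, along the adjacent diagonals, and once over each crossing arc of the region or piece.
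We need $n$ more disks.

\begin{claim}\label{disks}
For each $k$, there is a disk $D_k$ with $D_k\cap\Lambda=\partial D_k$ whose boundary consists of two arcs of $L$ and two diagonals.
These diagonals are $d_{k-1}$ and $d_k$ if $k\ne3$, and they are $d_2'$ and $d_3$ if $k=3$.
\end{claim}

\begin{proof} (of Claim \ref{disks})
The over-pass at a crossing $x$ joins the midpoints of the two corners of the form $(x,\cdot)$.
The under-pass joins those of the form $(\cdot,x)$.
Take the over-passes at $x_k$ and $y_k$ if $k$ is odd, and the under-passes if $k$ is even.
By Table \ref{table}, their four ends are the ends of the two stated diagonals.
So these four arcs form a loop $\ell_k$.
It projects to a simple loop on $F$ that runs through $f_{k-1},x_k,f_k,y_k$, and is therefore isotopic to $\gamma_k$.

If $k$ is odd, then no point of $\Lambda$ lies vertically above $\ell_k$.
Let $D_k$ be the union of the vertical annulus from $\ell_k$ to $F\times\{1\}$ and a disk in the upper handlebody.
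If $k$ is even, we do the same below $F$.
\end{proof}

\begin{claim}\label{handlebody}
The exterior of $L\cup d_n$ is a handlebody.
\end{claim}

\begin{proof} (of Claim \ref{handlebody})
We list all diagonals and crossing arcs, starting with $d_n$, in such a way that each later arc lies on the boundary of one of our disks, and the rest of this boundary lies in $L$ and in earlier arcs.
Then Lemma \ref{delete} allows us to delete the arcs in the reverse order, and the claim follows.

After $d_n$, we list $d_1$ and $d_2$ by means of $D_1$ and $D_2$.
Then we list $d_{n-1},\dots,d_3$ by $D_n,\dots,D_4$, and $d_2'$ by $D_3$.
Now all diagonals are listed.
Next we list $z$ by the piece $\{z\}$, $y_2$ by the black bigon, $y_3$ by $\{y_2,y_3\}$, and $x_4$ by $\{x_4,y_3\}$.

The pieces of $f_4,\dots,f_n$ link the crossings $x_k,y_k$ with $4\le k\le n+1$ into two chains.
One chain starts at $x_4$ and the other at $y_4$, and they end at $x_1$ and $y_1$ in some order.
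We list the chain that starts at $x_4$.

\begin{description}
\item[Case 1] This chain ends at $x_1$.
We list $u$ by $\{y_2,z,u,x_1\}$, $x_3$ by the black triangle, and $y_4$ by $\{y_4,u,x_3\}$.
Then we list the second chain, and finally $x_2$ by $\{x_2,x_3\}$.
\item[Case 2] This chain ends at $y_1$.
We list $x_2$ by $\{x_2,y_1\}$, $x_3$ by $\{x_2,x_3\}$, $u$ by the black triangle, and $y_4$ by $\{y_4,u,x_3\}$.
Then we list the second chain.
\end{description}
In both cases every arc has been listed.
\end{proof}

By Claim \ref{handlebody}, $L\cup d_n$ is connected.
If $L$ is a knot, put $K=L$.

Otherwise $L$ has two components, and $d_n$ joins them.
In this case, we split the vertex $f_n$ of $G$ into two vertices joined by a new edge $c$, one incident with $x_n,x_1$ and the other with $y_n,y_1$.
The two faces along $c$ are $y_1x_2y_3\cdots x_n$ and $x_1uy_4\cdots y_n$, with $c$ inserted.
They are different, so all faces are still bounded by simple cycles.
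The new medial diagram is generalized alternating, and is obtained from the old one by inserting a crossing along $d_n$.
Hence it represents a knot $K$.
The union of $K$ and the crossing arc $c$ has the same exterior as $L\cup d_n$, since contracting $c$ and $d_n$ gives the same spatial graph.

In both cases $t(K)\le1$, and $K$ is non-trivial by Lemma \ref{ozawa}.
If $g\ge2$, then $K$ is trivial for $F$ by Lemma \ref{heegaard}.
\end{proof}

\begin{proof} (of Theorem \ref{bound})
Put $h=t(K)+1$ and $e=e(\pi(K))$, and suppose that $e>4h$.
Since $e$ is even, we have $e\ge4h+2$.
A closed walk in $\Gamma$ that is not null-homotopic in $F$ contains an essential simple cycle, so its length is at least $e$.

Fix a crossing $x_0$.
For a closed walk $\omega$ in $\Gamma$ that is null-homotopic in $F$, let $m(\omega)$ be the algebraic number of times that a singular disk in $F$ bounded by $\omega$ covers $x_0$.
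This is well defined because $\pi_2(F)=0$.
It is additive under products and invariant under free homotopy in $\Gamma$.
For a tiled surface $Q$, put
\[
I(Q)=\sum_{v\text{ of sign }+}m(\omega(v))
\]
if all the walks in this sum are null-homotopic in $F$, and put $I(Q)=\infty$ otherwise.

\begin{claim}\label{small}
If $Q$ and $Q'$ differ by a switch or a cancellation, and all their vertices have degree at most $8h$, then $I(Q)=I(Q')$.
\end{claim}

\begin{proof} (of Claim \ref{small})
Deleting a backtrack, or a walk that consists of a backtrack, does not change $I$.
Apart from this, the walks at the vertices of sign $+$ change at most by replacing one walk $\omega$ with two walks $\omega_1,\omega_2$, or conversely.
Here $\omega$ is freely homotopic in $\Gamma$ to a product of conjugates of $\omega_1$ and $\omega_2$, and the lengths satisfy
\[
|\omega_1|+|\omega_2|\le|\omega|+2\le8h+2<2e.
\]
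So one of $\omega_1,\omega_2$ is null-homotopic in $F$.
Therefore $\omega$ is null-homotopic if and only if both are, and in that case $m(\omega)=m(\omega_1)+m(\omega_2)$.
\end{proof}

\begin{claim}\label{invariant}
If $Q$ and $Q'$ have genus at most $h$ and differ by a switch or a cancellation, then $I(\overline Q)=I(\overline{Q'})$.
\end{claim}

\begin{proof} (of Claim \ref{invariant})
For a cancellation, $\overline Q=\overline{Q'}$ by Lemma \ref{confluence} (1).
For a switch, we use induction on the number of tiles.
If one of the two surfaces is taut, then we apply Claim \ref{small} to the switch and to each cancellation given by Lemma \ref{degree}.
If neither is taut, then Lemma \ref{confluence} (2) gives surfaces with fewer tiles and of genus at most $h$, to which the induction hypothesis applies.
\end{proof}

Let $\Sigma$ be a closed oriented surface in the interior of $E(K)$, transverse to $B$, $W$ and the crossing arcs.
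Take a tile at each point where $\Sigma$ meets a crossing arc.
Glue two sides whenever they are joined by an arc in which $\Sigma$ meets a region.
This gives a tiled surface $Q(\Sigma)$.
It is obtained from a subsurface of $\Sigma$ by capping off with disks, so its genus is at most that of $\Sigma$.

\begin{claim}\label{boundary}
If $\Sigma$ is a torus parallel and close to $\partial E(K)$, then $Q(\Sigma)$ is taut and $I(Q(\Sigma))=\pm1$.
\end{claim}

\begin{proof} (of Claim \ref{boundary})
The surfaces $B$ and $W$ cut $\partial E(K)$ into quadrilaterals, one above each over-pass and one below each under-pass.
These correspond to the vertices of $Q(\Sigma)$ of sign $+$ and $-$ respectively, so all vertices have degree four.
The quadrilateral above the over-pass at $x$ meets the four regions at $x$ in their cyclic order.
So its walk is the boundary of the face of $\Gamma$ that contains $x$.
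Only $x=x_0$ contributes to $I$, and it contributes $\pm1$.
\end{proof}

A Heegaard splitting of $E(K)$ of genus $h$ gives a Morse function on $E(K)$ that takes its minimum on $\partial E(K)$, and whose regular level surfaces are connected and of genus at most $h$.
We perturb it to be generic with respect to $B$, $W$ and the crossing arcs, and we follow $Q(\Sigma)$ as $\Sigma$ runs through the level surfaces.

A critical point outside $B\cup W$, or a center tangency with a region, does not change $Q(\Sigma)$.
A saddle tangency with a region is a switch if it joins two different arcs of intersection, and does not change $Q(\Sigma)$ otherwise.
At a tangency with a crossing arc, two points of intersection appear or disappear.
They are joined by short arcs in two adjacent regions, and in each of the other two regions their arcs join up when the points disappear.
This is a cancellation or its inverse.

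By Claim \ref{invariant}, $I(\overline{Q(\Sigma)})$ is therefore the same for all generic levels.
It is $\pm1$ near the minimum, by Claim \ref{boundary}.
Near the maximum, $Q(\Sigma)$ is empty and the value is $0$.
This contradiction shows that $e\le4h$.
\end{proof}

\begin{proof} (of Theorem \ref{sharp})
Put $k=\lfloor g/2\rfloor\ge2$.
We place $F$ upright in $\mathbb R^3$ in the standard way, so that it is invariant under the half turn about a vertical axis, and the axis meets $F$ in the $2g+2$ critical points of the height function.
The quotient of $F$ is a sphere with $2g+2$ branch points, two of which are the poles.
We identify the complement of the poles with $(\mathbb R/k\mathbb Z)\times\mathbb R$.
We do this so that the second coordinate is an increasing function of the height, and the other branch points are $(\frac12,jk+\frac12)$ for $j=1,\dots,2g$.

Take the square grid with vertices $(i,j)$, where $i\in\mathbb Z/k\mathbb Z$ and $0\le j\le(2g+1)k+1$.
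Its faces are unit squares and two polar disks, and each contains at most one branch point.
Let $G$ be its preimage in $F$.
Each face of $G$ is bounded by a simple cycle, so the medial diagram of $G$ is generalized alternating.

\begin{claim}\label{long}
The medial diagram of $G$ has edge-representativity at least $2k$.
\end{claim}

\begin{proof} (of Claim \ref{long})
Take a closed walk in $\Gamma$ of length less than $2k$, and project it to the sphere.
Each step that does not involve a pole changes both coordinates by $\frac12$.
If the walk visits a pole, then it stays within height $k/2$ of the corresponding end of the grid.
Otherwise, it stays in a rectangle whose sides are shorter than $k/2$.
In both cases it lies in an open disk that contains at most one branch point.
The preimage of such a disk consists of disks, so the walk is null-homotopic in $F$.
\end{proof}

We draw the edges of the diagram monotone in height, except for those in the two polar faces, each of which has a single extremum.
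Then both strands at each crossing are monotone, and the diagram has $2k$ local maxima.

As long as the link has more than one component, choose a crossing between different components, and replace it with two crossings one above the other, keeping the diagram alternating.
This joins the two components and creates no maximum.
It doubles or subdivides an edge of $G$, so the diagram stays generalized alternating.
It adds to $\Gamma$ a path of length two between opposite vertices of a quadrilateral face, so it does not decrease the edge-representativity.

We end with a knot $K$ of bridge number at most $2k$ such that $e(\pi(K))\ge2k$.
Hence $t(K)\le2k-1<g$, and $K$ is trivial for $F$ by Lemma \ref{heegaard}.
\end{proof}

\section{Conclusion}

Corollary \ref{dichotomy} settles Conjecture \ref{conjecture} genus by genus, but we have not found the exact constant in its corrected form.
For $g\ge2$, let $\varepsilon(g)$ be the largest edge-representativity of a counterexample on the Heegaard surface of genus $g$.
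Theorems \ref{tunnel one} and \ref{sharp} and Corollary \ref{corrected} give
\[
\max\{4,\,g-1\}\le\varepsilon(g)\le4g+4.
\]
For other surfaces, our bound involves $\delta(F)$, which can be much larger than the genus.

\begin{question}
What is $\varepsilon(g)$?
Does Conjecture \ref{conjecture} hold for every closed surface of genus $g$ in $S^3$ when $e(\pi(K))>4g+4$?
\end{question}

\end{document}
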